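\documentclass[epj,nopacs]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\boldmath The Unitarity Triangle from $B\to K^{*}\gamma$ and
$B\to\rho\gamma$ with Doubly Suppressed Hadronic Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We remove the leading dependence on the form-factor ratio $\xi$ from the
constraint that $B\to\rho\gamma$ and $B\to K^*\gamma$ place on the unitarity
triangle. The two rates are normalized to helicity components of
$B\to\rho\ell\nu$ and $B\to K^*\ell^+\ell^-$. Form-factor corrections to the
resulting double ratio require both SU(3) symmetry and large-recoil symmetry
to be broken. At next-to-leading order in QCD and leading power they amount
to $(1.0\pm1.3)\%$. An exact identity for the angular distribution gives the
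required component of $B\to K^*\ell^+\ell^-$ without knowledge of $C_9$ or of
the charm loop. We estimate a theoretical uncertainty of $3.4\%$ on the side
$R_t$, compared with $8\%$ for the established method. One input, the
helicity-projected $B\to\rho\ell\nu$ spectrum, remains to be measured.
}
\titlerunning{The Unitarity Triangle from $B\to V\gamma$ with Doubly
Suppressed Corrections}
\maketitle

\section{Introduction}
\label{intro}

Radiative $B$ decays test $V_{td}$ and $V_{ts}$ independently of
$B$--$\bar B$ mixing, and the data on $b\to d\gamma$ have become precise.
LHCb finds \cite{LHCbrho}
\begin{equation}\label{R00}
\begin{split}
R_{00}&\equiv\frac{B(B^0\to\rho^0\gamma)}{B(B^0\to K^{*0}\gamma)}\\
&=0.0189\pm0.0007\pm0.0005 .
\end{split}
\end{equation}
Belle and Belle~II have measured both $B\to\rho\gamma$ modes \cite{Belle},
and there is first evidence for $B_s\to K^-\pi^+\gamma$ \cite{LHCbBs}.

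Theory has not kept pace. To first approximation $R_{00}$ is proportional to
$R_t^2/\xi^2$ \cite{ABS}, where $R_t$ is a side of the unitarity triangle (UT)
and $\xi=T_{K^*}/T_\rho$ is the ratio of the tensor form factors at $q^2=0$.
QCD factorization at next-to-leading order (NLO) \cite{BFS,BB,AP} was used by
Bosch to turn this relation into a UT constraint \cite{Bosch}. Partial NNLO
terms \cite{APG} and power corrections \cite{BJZ} have since been added. The
limiting input is still $\xi=1.17\pm0.09$ \cite{BZ06}. It causes an error of
$8\%$ on $R_t$, while (\ref{R00}) contributes only $2.3\%$. More recent sum
rules give a central value of $1.04$ \cite{BSZ}.

One can avoid $\xi$ by comparing $B\to\rho\gamma$ with $B\to\rho\ell\nu$, as
proposed by Bosch and Buchalla \cite{BB04} (see also \cite{BY}). This
determines
\begin{equation}\label{kappa}
\kappa\equiv\frac{R_t}{R_b}
=\left|\frac{V_{td}V_{tb}}{V_{ud}V_{ub}}\right|
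=\sqrt{\frac{(1-\bar\rho)^2+\bar\eta^2}{\bar\rho^2+\bar\eta^2}} ,
\end{equation}
but spectator scattering and $\Lambda_{\rm QCD}/m_b$ corrections then enter at
first order. Ali and Safir compared helicity components of
$B\to\rho\ell\nu$ and $B\to K^*\ell^+\ell^-$ \cite{AS}. Their ratios are
sensitive at first order to SU(3) breaking and to the charm loop.

Here we construct an observable from all four decays in which these
first-order effects cancel together. Protecting a double ratio by two
symmetries is an idea of Grinstein \cite{Grinstein}, which has been applied to
semileptonic $B$ and $D$ decays at low recoil \cite{LW,GP04}. Our double ratio
works at maximal recoil and needs no charm decays. We compute its leading
correction and show how the $B\to K^*\ell^+\ell^-$ input can be freed from
nonlocal hadronic effects.

\section{Radiative and Semileptonic Decays in QCD}
\label{sec:QCD}

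We use the Hamiltonian and the operator basis of \cite{BB},
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}\sum_{p=u,c}\lambda_p^{(q)}
\Big(C_1Q_1^p+C_2Q_2^p+\sum_{j=3}^8C_jQ_j\Big),
\end{equation}
with $\lambda_p^{(q)}=V_{pq}^*V_{pb}$ and $q=d,s$. The radiative width is
\begin{equation}\label{rad}
\Gamma(\bar B\to V\gamma)=c_V^2\,
\frac{G_F^2\alpha_{\rm em}p^3}{4\pi^4}
\big|\lambda_uM_V^u+\lambda_cM_V^c\big|^2 .
\end{equation}
Here $p$ is the momentum of $V$ in the $B$ rest frame, $c_{\rho^0}^2=1/2$ and
$c_{K^*}^2=1$. The $M_V^{u,c}=m_ba_7^{u,c}T_V$ denote the full QCD amplitudes.
The opposite photon helicity adds incoherently at order
$\Lambda_{\rm QCD}^2/m_b^2$ and is omitted.

The normalization will be provided by the negative-helicity form factor of
the $V-A$ current,
\begin{equation}\label{Fdef}
\cF_V(q^2)=\frac{m_B+m_V}{4p}A_1(q^2)+\frac{m_B\,V(q^2)}{2(m_B+m_V)} .
\end{equation}
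Form factors without an argument are taken at $q^2=0$, and a prime on a width
means $d/dq^2$. For $B^-\to\rho^0\ell^-\bar\nu$ with $\ell=e,\mu$, the
negative-helicity rate is
\begin{equation}\label{sl}
\Gamma_-'=c_{\rho^0}^2\,\eta_{\rm ew}^2|V_{ub}|^2\,
\frac{G_F^2q^2p^3}{6\pi^3m_B^2}\,\cF_\rho^2(q^2),
\end{equation}
where $\eta_{\rm ew}=1.0066$ \cite{Sirlin}. Let $z$ be the cosine of the lepton
angle, defined as in \cite{BB04}. Its distribution is
\begin{equation*}
\tfrac38(1+z)^2\,\Gamma_-'+\tfrac38(1-z)^2\,\Gamma_+'
+\tfrac34(1-z^2)\,\Gamma_0' .
\end{equation*}
Integration with the weight $(5z^2+2z-1)/2$ therefore isolates $\Gamma_-'$.

In $\bar B^0\to\bar K^{*0}\ell^+\ell^-$ we write the amplitudes for left- and
right-handed leptons and $K^*$ helicity $i=0,\pm$ as
\begin{equation}\label{LR}
L_i=v_i-a_i,\qquad R_i=v_i+a_i ,
\end{equation}
normalized to $\Gamma'=\sum_i(|L_i|^2+|R_i|^2)$. A photon couples only to the
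vector lepton current. To lowest order in QED, the contributions of $C_7$,
$C_9$, quark loops and annihilation are thus all contained in the $v_i$. The
$a_i$ are proportional to $C_{10}$ times local form factors. They share one
phase, and we take them to be real. The operator
$(\bar s_L\gamma_\mu b_L)(\bar\ell\gamma^\mu\gamma_5\ell)$ couples with equal
strength to both lepton chiralities, so
\begin{equation}\label{ax}
\Gamma_A'\equiv2|a_-|^2=2g_A^2|\lambda_t^{(s)}|^2\,
\frac{G_F^2q^2p^3}{6\pi^3m_B^2}\,\cF_{K^*}^2(q^2).
\end{equation}
The coupling $g_A=\alpha_{\rm em}|C_{10}|/4\pi=2.53\cdot10^{-3}$ is known
precisely from the theory of $B_s\to\mu^+\mu^-$ \cite{Bobeth}.

Our dynamical input is the factorization theorem for form factors
\cite{BF03} and for $B\to V\gamma$ \cite{BHN}. For a flavour non-singlet $V$,
at leading power and to all orders in $\alpha_s$, it states that
\begin{equation}\label{fact}
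\begin{split}
M_V^c/m_b&=C^\gamma\zeta_V+t^\gamma\otimes f_B\Phi_B\otimes f_V^\perp\Phi_V,\\
\cF_V&=C^{\cF}\zeta_V+t^{\cF}\otimes f_B\Phi_B\otimes f_V^\perp\Phi_V .
\end{split}
\end{equation}
The same soft form factor $\zeta_V$ appears in both lines, and $\Phi_B$,
$\Phi_V$ are leading-twist distribution amplitudes. The coefficients $C$ and
the kernels $t={\cal O}(\alpha_s)$ are the same for $\rho$ and $K^*$.
Eliminating $\zeta_V$ and setting $\cC=C^\gamma/C^{\cF}$, we have
\begin{equation}\label{wdef}
M_V^c=m_b\,\cC\,\cF_V\,(1+w_V),\qquad w_V=\sigma_V+\pi_V .
\end{equation}
The spectator term is
\begin{equation*}
\sigma_V=\frac{(t^\gamma-\cC\,t^{\cF})\otimes f_B\Phi_B\otimes
f_V^\perp\Phi_V}{\cC\,\cF_V},
\end{equation*}
and (\ref{wdef}) defines the remainder
$\pi_V={\cal O}(\Lambda_{\rm QCD}/m_b)$.

At NLO, $\sigma_V$ is the sum of the spectator correction to $T_V/\cF_V$
\cite{BF00} and the type-II terms of $Q_8$ and $Q_1^c$ \cite{BB}. Dropping the
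small coefficients $C_{3\ldots6}$, these results combine to
\begin{align}
\sigma_V&=\frac{4\pi\alpha_s}{27}\,
\frac{f_Bf_V^\perp}{m_B\lambda_B\,\cC\,\cF_V}\;I_V ,\label{sigma}\\
I_V&=\int_0^1\!du\,\Phi_V(u)\left[\frac{3C_7}{\bar u}+\frac{C_8}{u}
+\frac{C_1\,k(\bar u)}{\bar u}\right].\nonumber
\end{align}
Here $\bar u=1-u$, $k(\bar u)=1-(\arcsin\sqrt x)^2/x$ and
$x=\bar u\,m_b^2/4m_c^2+i0$. The couplings are evaluated at the
hard-collinear scale $\mu_h$.

\section{Results}
\label{sec:results}

We define the slopes and the double ratio
\begin{gather}
S_\rho=\lim_{q^2\to0}\frac{\Gamma_-'}{q^2},\qquad
S_{K^*}=\lim_{q^2\to0}\frac{\Gamma_A'}{q^2},\nonumber\\
K^2\equiv\frac{\eta_{\rm ew}^2}{2g_A^2|V_{ud}|^2}\;
R_{00}\,\frac{S_{K^*}}{S_\rho}.\label{Kdef}
\end{gather}
Our main result is
\begin{equation}\label{main}
K^2=\big(\kappa^2+2\kappa\cos\alpha\;\re\delta+|\delta|^2\big)(1+\Delta)^2 ,
\end{equation}
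with
\begin{equation}\label{order}
\Delta={\cal O}(\epsilon\,\alpha_s)
+{\cal O}(\epsilon\,\Lambda_{\rm QCD}/m_b)+\Delta_Z .
\end{equation}
Here $\epsilon\sim m_s/\Lambda_{\rm QCD}$ measures SU(3) breaking, and
$\Delta_Z$ is a power correction that also violates the Zweig rule. The UT
angle $\alpha$ and $\delta=M_\rho^u/M_\rho^c-1$ describe the usual up-quark
correction, which we bound in Sect.~\ref{sec:UT}. Isospin breaking and QED
effects are also discussed there.

To derive (\ref{main}) we use CKM unitarity and
$\lambda_u^{(d)}/\lambda_t^{(d)}=-e^{i\alpha}/\kappa$, which give
\begin{equation*}
\big|\lambda_u^{(d)}M_\rho^u+\lambda_c^{(d)}M_\rho^c\big|
=\big|\lambda_u^{(d)}M_\rho^c\big|\,\big|\kappa+\delta e^{i\alpha}\big| .
\end{equation*}
Squaring and averaging over the sign of $\alpha$ produces the first bracket in
(\ref{main}). For $K^{*0}\gamma$ the corresponding correction is suppressed by
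$|\lambda_u^{(s)}/\lambda_t^{(s)}|\approx0.02$. It changes the rate by less
than $0.2\%$ \cite{BB04}, and we drop it.

We now divide (\ref{rad}) by the slope of (\ref{sl}) or (\ref{ax}) and insert
(\ref{wdef}). The factor $c_V^2p^3\cF_V^2$ cancels separately for each meson.
The factor $\alpha_{\rm em}m_b^2|\cC|^2$ cancels between the two mesons, and
with it $C_7$ and all hard vertex corrections. This leaves (\ref{main}) with
\begin{equation}\label{Delta}
1+\Delta=\left|\frac{1+w_\rho}{1+w_{K^*}}\right|,\qquad
|\Delta|\le\frac{|w_\rho-w_{K^*}|}{|1+w_{K^*}|}.
\end{equation}

Each $w_V$ is of order $\alpha_s$ or $\Lambda_{\rm QCD}/m_b$. To obtain
(\ref{order}) it remains to evaluate $w_\rho-w_{K^*}$ at $\epsilon=0$, where
$\cF_\rho=\cF_{K^*}$. The operators multiplying $\lambda_c^{(d)}$ and
$\lambda_c^{(s)}$ form a U-spin doublet, and the electromagnetic current is a
singlet. For flavours $q,q',q_1,q_2\in\{d,s\}$, the $b\to q$ amplitude for
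$\bar B_{q'}\to(q_1\bar q_2)\gamma$ must then have the form
\begin{equation*}
P\,\delta_{qq_1}\delta_{q'q_2}+E\,\delta_{qq'}\delta_{q_1q_2},
\end{equation*}
and the amplitude for $(u\bar u)\gamma$ is $E_u\delta_{qq'}$
(compare \cite{GP00}). Hence $M^c_{K^*}=P$ and $M^c_\rho=P+E-E_u$.

The difference $E-E_u$ is the origin of $\Delta_Z$. In this amplitude the
valence quarks of the $B$ annihilate, and both the meson and the photon come
from a separate quark line. It violates the Zweig rule, and it is power
suppressed because (\ref{fact}) gives $M^c_\rho=M^c_{K^*}$ at $\epsilon=0$.
This establishes (\ref{order}). For the U-spin pair $B^+\to\rho^+\gamma$,
$B^+\to K^{*+}\gamma$ there is no $\Delta_Z$ at all, but $\delta$ is larger.

The cancellation does not require narrow resonances. The factorization behind
(\ref{fact}) is a statement about operators, so it applies equally to a P-wave
$\pi\pi$ or $K\pi$ state of small invariant mass $m$. The radiative rate and
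the slope are then integrals over $m$ with the same weight
$p^3|\cF_V(m)|^2$. If they are measured in the same mass window, the only
change in (\ref{Delta}) is that $|1+w_V|^2$ is replaced by its weighted
average. No model of the line shape is needed.

We next compute the leading-power part of $\Delta$. Let $\alpha_{1,2}$ be the
Gegenbauer moments of $\Phi_V$. For $m_c^2/m_b^2=0.1$, the three integrals in
(\ref{sigma}) are
\begin{align*}
\langle1/\bar u\rangle&=3(1+\alpha_1+\alpha_2),\qquad
\langle1/u\rangle=3(1-\alpha_1+\alpha_2),\\
\langle k/\bar u\rangle&=-1.06-1.31i-(0.83-0.96i)\,\alpha_1\\
&\quad+(0.77+0.66i)\,\alpha_2 .
\end{align*}
At $\mu_h\approx1.5$~GeV we take $\alpha_s=0.35$, $C_7=-0.40$, $C_8=-0.18$ and
$C_1=1.25$. From \cite{BSZ} we use $f_\rho^\perp=160(7)$~MeV,
$f_{K^*}^\perp=159(6)$~MeV, $\alpha_2^\rho=0.14(6)$, $\alpha_1^{K^*}=0.04(3)$
and $\alpha_2^{K^*}=0.10(8)$, neglecting their evolution from 1~GeV. Then
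\begin{equation*}
I_\rho=-5.91-1.52i,\qquad I_{K^*}/I_\rho=1.01\pm0.06 .
\end{equation*}
With $\cC=-0.38$, $f_B=190$~MeV, $\lambda_B=400$~MeV and $\cF_\rho=0.30$ we
get $\sigma_\rho=0.12+0.03i$. We assign this a normalization error of $50\%$
for $\lambda_B$ and higher orders.

For $\cF_{K^*}/\cF_\rho$ we take $1.10\pm0.10$, which covers the central values
of $\xi$ in \cite{BZ06} and \cite{BSZ}. This gives
\begin{equation*}
y\equiv\frac{\sigma_{K^*}}{\sigma_\rho}
=\frac{f_{K^*}^\perp}{f_\rho^\perp}\,\frac{\cF_\rho}{\cF_{K^*}}\,
\frac{I_{K^*}}{I_\rho}=0.91\pm0.11
\end{equation*}
and therefore
\begin{equation}\label{DLP}
\Delta_{\rm NLO}\simeq\re\frac{(1-y)\,\sigma_\rho}{1+y\,\sigma_\rho}
=0.010\pm0.013 .
\end{equation}
The form-factor ratio now enters only through $y$. An error of $10\%$ in it
moves $\kappa$ by $1\%$.

The power correction $\pi_\rho-\pi_{K^*}$ cannot be computed in this
framework. The choice (\ref{Fdef}) does, however, remove its explicit mass
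terms. Averaging the two exact equation-of-motion relations for
$T_1(0)=T_2(0)$, Eqs.~(6) and (7) of \cite{BSZ}, we find
\begin{equation}\label{eom}
T_V=\frac{m_b}{m_B}\,\cF_V-\frac{m_q}{m_B}\,\cF_V^+
-\frac{{\cal D}_1+{\cal D}_2}{2}.
\end{equation}
The ${\cal D}_i$ are form factors of the current with a covariant derivative
on the light quark. The positive-helicity form factor $\cF_V^+$ is
(\ref{Fdef}) with the sign of the second term reversed. Thus $m_V$ does not
appear explicitly in (\ref{eom}), and $m_s/m_B$ multiplies a quantity that is
itself power suppressed.

\begin{table}[t]
\caption{\it Three sets of light-cone sum rule form factors at $q^2=0$. The
last column is the $Q_7$ part of $1+\Delta$,
$r=(T_\rho/\cF_\rho)/(T_{K^*}/\cF_{K^*})$.}
\label{tab:lcsr}
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llcccccc}
\hline
 & & $V(0)$ & $A_1(0)$ & $T_V$ & $T_V/\cF_V$ & $\xi$ & $r$\\
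\hline
\cite{BB98} & $\rho$ & 0.338 & 0.261 & 0.285 & 0.949 & & \\
 & $K^*$ & 0.458 & 0.337 & 0.379 & 0.951 & 1.33 & 0.998\\
\cite{BZ04} & $\rho$ & 0.323 & 0.242 & 0.267 & 0.945 & & \\
 & $K^*$ & 0.411 & 0.292 & 0.333 & 0.947 & 1.25 & 0.997\\
\cite{BSZ} & $\rho$ & 0.327 & 0.262 & 0.272 & 0.919 & & \\
 & $K^*$ & 0.341 & 0.269 & 0.282 & 0.916 & 1.04 & 1.002\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:lcsr} checks the cancellation with sum rules that keep $m_b$
finite. Between the three calculations $\xi$ falls from $1.33$ to $1.04$,
while the double ratio stays within $0.3\%$ of unity. They share a method and
test only $Q_7$, so we do not use this spread as an error. Instead we note
that the leading-power prediction with our inputs, $T_\rho/\cF_\rho\approx1.06$,
exceeds the tabulated values by up to $0.14$. We therefore estimate
$|\pi_V|\approx0.15$, and we allow it to break SU(3) by $15\%$. This adds
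$\pm0.023$ to (\ref{DLP}).

It remains to measure $\Gamma_A'$. The $v_i$ in (\ref{LR}) are as large as the
$a_i$, and they depend on $C_9$ and the charm loop, whose separation is still
debated \cite{BIT}. We therefore treat them as arbitrary complex numbers. Let
$\Gamma_T'=(1-F_L)\Gamma'$ be the transverse rate, and form from the standard
angular observables the quantity
\begin{equation}
W=\sqrt{1-P_1^2-4P_2^2-4P_3^2}.
\end{equation}
We will show that
\begin{equation}\label{identity}
\Gamma_A'+2|v_+|^2=\tfrac12\,\Gamma_T'\,(1-W\cos\varphi),
\end{equation}
where the angle $\varphi$ satisfies (\ref{phase}) below. In addition,
\begin{equation}\label{bound}
\Gamma_A\le\tfrac12\,\Gamma_T\,(1+W)
\end{equation}
holds for CP-averaged data in a $q^2$ bin of any width. Neither relation uses
the heavy-quark expansion.

Following \cite{Egede}, we group the amplitudes into two-component vectors,
\begin{equation*}
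n_1=\binom{L_-}{R_+^*},\quad n_2=\binom{L_+}{R_-^*},\quad
n_0=\binom{L_0}{R_0^*},
\end{equation*}
and set $G_{ij}=n_i^\dagger n_j$. We take the angular coefficients $J_k$ of
\cite{Altm}, with the lepton-velocity factors divided out, and insert
$A^L_{\parallel,\perp}=(L_+\pm L_-)/\sqrt2$ and likewise for $R$. This gives
\begin{align*}
G_{22}+G_{11}&=4J_{2s}=\Gamma_T', & G_{22}-G_{11}&=J_{6s},\\
G_{20}+G_{10}&=2J_4+iJ_7, & G_{20}-G_{10}&=J_5+2iJ_8,\\
G_{12}&=-J_3+iJ_9 .
\end{align*}
Define $\varphi$ by
\begin{equation*}
d\equiv\det(n_1,n_2)=L_-R_-^*-L_+R_+^*=|d|\,e^{i\varphi}.
\end{equation*}
Since $P_1=J_3/2J_{2s}$, $P_2=J_{6s}/8J_{2s}$ and $P_3=-J_9/4J_{2s}$, we have
\begin{equation*}
|d|^2=G_{11}G_{22}-|G_{12}|^2=\tfrac14\,(\Gamma_T'\,W)^2 .
\end{equation*}
On the other hand, (\ref{LR}) implies
\begin{align*}
4|a_-|^2+4|v_+|^2&=|L_--R_-|^2+|L_++R_+|^2\\
&=\Gamma_T'-2\,\re d .
\end{align*}
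This proves (\ref{identity}), and also (\ref{bound}) at fixed $q^2$.

The right side of (\ref{bound}) equals
$\frac12{\rm tr}\,G+\sqrt{\det G}$, where $G$ is the positive semidefinite
$2\times2$ block with $i,j=1,2$. Binning and CP averaging add such matrices.
By Minkowski's inequality,
\begin{equation*}
\sqrt{\det G}+\sqrt{\det\tilde G}\le\sqrt{\det(G+\tilde G)},
\end{equation*}
so the bound survives both operations.

To determine $\varphi$, consider $X=\det(n_0,n_1+n_2)$. Its product with $d^*$
is measurable,
\begin{equation*}
Z\equiv d^*X=G_{10}(G_{21}+G_{22})-G_{20}(G_{11}+G_{12}).
\end{equation*}
Because the $a_i$ are real, (\ref{LR}) gives
\begin{align*}
\re X&=2\,\re\big[v_0(a_++a_-)-a_0(v_++v_-)\big],\\
\im X&=2\,\im\big[v_0(v_++v_-)^*\big],\\
J_8&=\im\big[v_0(v_+-v_-)^*\big].
\end{align*}
Combining the last two lines with $|d|X=Ze^{i\varphi}$, we arrive at
\begin{equation}\label{phase}
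\im\big(Ze^{i\varphi}\big)=\Gamma_T'\,W\,
\big[\,2\,\im(v_0v_+^*)-J_8\big].
\end{equation}
The two solutions differ in the sign of $\re X$. At low $q^2$ this sign is
fixed by the photon pole, which enhances $v_-/a_-$ but not $v_0/a_0$. In the
Standard Model $\varphi$ is near $0$ below the extremum of $P_2$ at
$q^2\approx2$~GeV$^2$. It is near $\pi$ between that point and 8~GeV$^2$,
where (\ref{bound}) is therefore almost saturated.

Equations (\ref{identity}) and (\ref{phase}) express $\Gamma_A'$ through
observables and the single amplitude $v_+$, which vanishes at leading power
\cite{BFS,JMC}. Setting $v_+=0$ causes no first-order error. In
(\ref{identity}) it changes $\Gamma_A'$ by the fraction $|v_+/a_-|^2$. In
(\ref{phase}) it shifts the angle by
$|\delta\varphi|\simeq4|\im(v_0v_+^*)/\re X|$. Since
$\im d\simeq2a_-\im v_-$, this changes $\Gamma_A'$ by the fraction
$|\delta\varphi\;\im v_-/a_-|$, a power correction times a small absorptive
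part. For $|v_+/a_-|\approx0.1$ and $|\im v_-/a_-|\approx0.05$, each effect is
about $0.5\%$ in $K$.

Form factors have been fitted to angular data without assumptions on $C_9$
before, by Mandal and Sinha \cite{MS}, building on \cite{DS}. For real
amplitudes the square root $W$ already occurs in that work, where binning is
treated as a systematic error. What we add is the closed form with its exact
remainder, and a bound that holds for finite bins.

The bound can be applied to existing data. For $4<q^2<6$~GeV$^2$, LHCb finds
$F_L=0.684(38)$, $P_1=0.09(24)$, $P_2=0.105(69)$, $P_3=-0.09(14)$
\cite{LHCbang} and $dB/dq^2=3.54(37)\cdot10^{-8}$~GeV$^{-2}$ \cite{LHCbBR}.
Then $W=0.96$. Neglecting correlations, the right side of (\ref{bound})
corresponds to $dB/dq^2=(1.10\pm0.18)\cdot10^{-8}$~GeV$^{-2}$. Evaluating
(\ref{ax}) at the bin centre with $|\lambda_t^{(s)}|=0.041$, we get
\begin{equation}
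\cF_{K^*}(5~{\rm GeV}^2)\le0.44\pm0.04
\end{equation}
for any $C_7$, $C_9$ and charm loop. The error is experimental.

\section{Implications for the UT Analysis}
\label{sec:UT}

A value of $\kappa$ defines a circle in the $(\bar\rho,\bar\eta)$ plane. As in
\cite{Bosch}, we intersect it with the ray fixed by $\sin2\beta$. The law of
sines gives $\sin\gamma=\kappa\sin\beta$ and
$R_t=\sin\gamma/\sin(\beta+\gamma)$. On the branch $\gamma<90^\circ$,
\begin{equation}\label{Rt}
R_t=\frac{\kappa}{\kappa\cos\beta+\sqrt{1-\kappa^2\sin^2\beta}} .
\end{equation}
Neither $|V_{ub}|$ nor $|V_{cb}|$ is needed. At fixed $\beta$,
\begin{equation*}
\frac{\partial\ln R_t}{\partial\ln\kappa}=1+\tan\gamma\,\cot\alpha .
\end{equation*}
Since $\alpha$ is close to $90^\circ$, $R_t$ inherits the relative theoretical
error of $\kappa$.

The same property of the triangle suppresses the up-quark term in
(\ref{main}). Factorization gives $\re\delta=0.0\pm0.1$ \cite{BB04}. We allow
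$|\delta|\le0.2$ with any phase, and $|\alpha-90^\circ|\le5^\circ$. For
$\kappa\approx2.4$ the shift in $K$ then lies between $-0.4\%$ and $+1.1\%$.

We assign $1.5\%$ to isospin breaking, QED corrections and $\Delta_Z$. This
includes $\rho$--$\omega$ interference, which has opposite signs in the two
$\pi^+\pi^-$ modes and does not cancel. We assign $0.5\%$ to $g_A$.

The slopes should be obtained from $q^2\gtrsim1$~GeV$^2$, because $v_+$ has a
small photon pole of its own. Only $\ln(\cF_{K^*}/\cF_\rho)$ has to be
extrapolated, and its $q^2$ dependence vanishes in the SU(3) limit. A straight
line through two points $q_1^2$ and $q_2^2$ misses the intercept by
$q_1^2q_2^2/2$ times the second derivative. As an estimate, take double poles
near $m_B^2$ whose logarithmic curvatures differ by $20\%$. With points at
$2.5$ and $6$~GeV$^2$ the error in $K$ is then $0.5\%$.

\begin{table}[t]
\caption{\it Estimated theoretical errors on $R_t$ in percent, added in
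quadrature. The first two entries for $R_{00}$ are from \cite{BZ06} and
\cite{BB04}. The others are our estimates, made with the same assumptions for
each method.}
\label{tab:err}
\centering
\begin{tabular}{lccc}
\hline
 & $R_{00}$ alone & $\rho\gamma/\rho\ell\nu$ & $K$\\
\hline
overall factor $\xi$ & 7.7 & -- & --\\
spectator scattering & 2.0 & 5.4 & 1.3\\
power corrections & in $\xi$ & 15 & 2.3\\
up-quark amplitude & 1.0 & 1.0 & 1.0\\
isospin, QED, $\Delta_Z$ & 1.5 & 1.5 & 1.5\\
$g_A$, $v_+$, extrapolation & -- & -- & 1.0\\
\hline
total & 8.2 & 16 & 3.4\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:err} compares the three methods. The largest entry for $K$ is
an estimate of a term whose order is derived but whose coefficient is not.
Doubling it would raise the total to $5.2\%$, still below the error of the
established method. Inserting (\ref{DLP}) into (\ref{main}), we obtain
\begin{equation}\label{final}
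\frac{R_t}{R_b}=(286\pm10_{\rm th})\,
\sqrt{R_{00}\,\frac{S_{K^*}}{S_\rho}} .
\end{equation}

To our knowledge $S_\rho$ has not been measured, so we cannot yet quote a new
value of $R_t$. We can instead make a prediction. For the representative
values $\beta=(22.6\pm0.5)^\circ$ and $\gamma=(66\pm3)^\circ$, (\ref{R00}) and
(\ref{final}) require
\begin{equation}\label{pred}
S_{K^*}/S_\rho=(3.7\pm0.4)\cdot10^{-3}.
\end{equation}
This prediction is unaffected by new physics in $C_9$. A common rescaling of
$C_7$ in $b\to s$ and $b\to d$ enters only through the small corrections
$\Delta$ and $\delta$. Since $C_{10}$ can be checked in $B_s\to\mu^+\mu^-$,
(\ref{pred}) tests the flavour structure of the dipole couplings.

The missing rate is not small. For $\cF_\rho(q^2)\approx0.4$ and
$|V_{ub}|=3.7\cdot10^{-3}$, (\ref{sl}) gives a branching fraction of about
$2\cdot10^{-5}$ per lepton flavour below $q^2=8$~GeV$^2$. A $7\%$ measurement
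of $S_{K^*}/S_\rho$ would match the theoretical error in (\ref{final}).

\section{Conclusions and Outlook}
\label{sec:conc}

We have normalized $B^0\to\rho^0\gamma$ and $B^0\to K^{*0}\gamma$ to
semileptonic rates with the same hadronic final states. In the double ratio
$K$, the soft form factors, the hard vertex corrections and the line shapes
cancel. Spectator scattering and power corrections contribute only through
their SU(3) breaking, apart from a Zweig-suppressed term and an up-quark
correction of about $1\%$. The $B\to K^*\ell^+\ell^-$ input follows from the
angular distribution, up to second-order terms, without a calculation of the
charm loop.

These cancellations follow from the factorization theorem and flavour
symmetry. The resulting error of $3.4\%$ on $R_t$, in place of $8\%$, also
relies on our estimates of the remaining small terms. Lattice QCD could test
the largest of them by computing the ratio $r$ of Table~\ref{tab:lcsr}, in
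which the normalization of the currents cancels. On the experimental side, the
next step is the lepton angular distribution of $B\to\rho\ell\nu$ at low
$q^2$.

\end{document}
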